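\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
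\newcommand{\orth}{\mathrm{orth}}
\newcommand{\cisom}{\mathfrak{isom}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

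\title{Maximal symmetry of Ricci solitons and of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon and Jablonski proved that a left-invariant Ricci soliton on a simply-connected solvable Lie group has the largest isometry algebra among left-invariant metrics. We determine exactly when its full isometry group is the largest, up to conjugation by diffeomorphisms. There is one obstruction, which requires both a non-trivial center and a compatible action of some $\su(n,1)$. For non-flat solvsolitons, the conjugating diffeomorphisms can be taken to be automorphisms.

We also remove the soliton hypothesis: every connected solvable Lie group has an infinitesimally maximally symmetric metric. A $23$-dimensional example shows that this fails for general Lie groups, which answers a question of Gordon and Jablonski.
\end{abstract}

\maketitle
\tableofcontents

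\section{Introduction}

Can one left-invariant Riemannian metric on a Lie group display all the symmetries of the others? On solvable groups, Ricci solitons do so at the level of Lie algebras, but not always at the level of groups \cite{GJ}. This leaves two questions.
\begin{itemize}
\item[(Q1)] Exactly when does a Ricci soliton have the largest isometry \emph{group}?
\item[(Q2)] What remains true on Lie groups that carry no soliton?
\end{itemize}
We write $\Lc(H)$ for the set of left-invariant metrics on a connected Lie group $H$, and $\Isom_0$ and $\cisom$ for the identity component and the Lie algebra of an isometry group.

\subsection{Previous work.}

\begin{defin}[\cite{GJ19,GJ}]
A metric $g_0\in\Lc(H)$ is \emph{maximally symmetric} if each $g\in\Lc(H)$ satisfies $\Isom(H,g)\subset\Phi\Isom(H,g_0)\Phi^{-1}$ for some $\Phi\in\Aut(H)$. It is \emph{almost maximally symmetric} if this holds with $\Isom_0$ in place of $\Isom$. In either case we add the words \emph{up to diffeomorphism} when $\Phi$ is only required to lie in $\Diff(H)$. The metric $g_0$ is \emph{infinitesimally maximally symmetric} if each $\cisom(H,g)$ embeds in $\cisom(H,g_0)$.
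\end{defin}

Einstein solvmanifolds of negative Ricci curvature are maximally symmetric \cite{GJ19}. B\"ohm and Lafuente \cite{BL} reproved this by Ricci flow and showed that non-flat solvsolitons have isometry groups of maximal dimension. Jablonski \cite{Jab11,Jab19} showed that every simply-connected unimodular solvable group has a metric that is maximally symmetric up to diffeomorphism, and that a soliton, if there is one, is such a metric. Our starting point is the following.

\begin{thm}[{\cite[Main Theorem 1.7]{GJ}}]\label{old}
On a simply-connected solvable Lie group, left-invariant Ricci solitons are infinitesimally maximally symmetric. They are almost maximally symmetric when the group is completely solvable and centerless.
\end{thm}

Examples in \cite{GJ19,GJ} show that the second assertion can fail when there is a center. Open Question 1.5 of \cite{GJ} asks whether infinitesimally maximally symmetric metrics exist on all Lie groups. The solvable case appears in algebraic form as \cite[Open Problem 5.13]{Jab21}, where a positive answer for certain low-step groups is reported; see also the work of Epstein and Jablonski announced in \cite{GJ}.

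\subsection{New results.}

Let $R$ be a simply-connected solvable Lie group, and let $T\subset\Aut(R)$ be a maximal compact torus of the Zariski closure of $\Ad(R)$. Then
\[
\bar R:=R\rtimes T=S\rtimes T,
\]
where $S$ is the completely solvable group associated with $R$ in \cite{Jab19,GJ}; see Subsection~\ref{sub:red}. If $R$ is completely solvable, then $R=\bar R=S$.

The group $R$ is of \emph{real type} if every $\ad X$, $X\in\rf$, with purely imaginary spectrum is nilpotent. (Unlike \cite{BL}, we allow abelian groups.) This class contains the completely solvable groups and all groups carrying a non-flat solvsoliton \cite[Section 1]{BL}. For groups of real type, the centers $Z(\bar\rf)$ and $Z(\rf)$ coincide.

\begin{defin}
An \emph{envelope} of a completely solvable Lie algebra $\s$ is a real Lie algebra $\ef\supset\s$ with a Levi decomposition $\ef=\g_1\ltimes\s_2$ such that $\g_1$ has no compact factors and $\s=\s_1\ltimes\s_2$, where $\s_1$ is an Iwasawa subalgebra of $\g_1$. We allow $\g_1=0$.

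The group $R$ is \emph{exceptional} if $Z(\bar\rf)\neq0$ and $\s$ has an envelope with $\g_1\simeq\su(n,1)$ for some $n\geq1$.
\end{defin}

Envelopes are a metric-free version of the decompositions used to compute isometry algebras in \cite{GW} and \cite[Section 6]{Jab15}.

\begin{main}\label{main}
Let $R$ be a simply-connected solvable Lie group. There is a metric $g_0\in\Lc(R)$ satisfying \textup{(i)} and \textup{(ii)} below, and every left-invariant Ricci soliton on $R$ is such a metric.
\begin{enumerate}
\item $g_0$ is infinitesimally maximally symmetric.
\item If $R$ is not exceptional, then $g_0$ is maximally symmetric up to diffeomorphism. If in addition $R$ is of real type, then $g_0$ is maximally symmetric.
\item If $R$ is exceptional, then no metric in $\Lc(R)$ is almost maximally symmetric, even up to diffeomorphism.
\end{enumerate}
\end{main}

\subsubsection{Addressing Question (Q1).}

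\begin{cor}\label{cor}
Let $g$ be a left-invariant Ricci soliton on a simply-connected solvable group $R$ of real type; for instance, let $(R,g)$ be any non-flat solvsoliton. The following are equivalent:
\begin{enumerate}
\item $g$ is maximally symmetric;
\item $g$ is almost maximally symmetric;
\item $Z(\rf)=0$, or no envelope of $\s$ has a Levi factor isomorphic to some $\su(n,1)$.
\end{enumerate}
\end{cor}

In particular, the word ``almost'' can be deleted from Theorem~\ref{old}. The corollary also gives maximal symmetry on some non-unimodular groups with non-trivial center (Example~\ref{ex}).

The real type hypothesis in Theorem~\ref{main}(ii) cannot simply be dropped: the group in \cite[Example 3.24]{GJ} is not exceptional, but has no almost maximally symmetric metric. We do not classify the groups outside real type for which automorphisms suffice.

\subsubsection{Addressing Question (Q2).}

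Theorem~\ref{main} does not assume that $R$ carries a soliton. Its first part does not need simple connectivity either, but it does not extend to all Lie groups.

\begin{thm}\label{exist}~
\begin{enumerate}
\item Every connected solvable Lie group admits an infinitesimally maximally symmetric metric.
\item Let $H$ be the identity component of the group of block upper triangular matrices in $\SL(6,\R)$ with diagonal blocks of sizes $1,3,1,1$. Neither $H$ nor its universal cover admits such a metric.
\end{enumerate}
\end{thm}

The key step is to show that all envelopes of $\s$ fit, after automorphisms of $\s$, inside a single one. We first prove a complex version. The different ways of adjoining one negative root vector to a solvable Lie algebra determine a Cartan matrix. The Killing form shows that this matrix is of finite type, and the theorems of Serre and Kostant then let us adjoin all these vectors at once (Section~\ref{sec:complex}). In Section~\ref{sec:max} we descend to $\R$ and obtain a transformation group $\hG$ of $S$. In Section~\ref{sec:sol} we identify $\hG$ with the isometry group of the soliton, when there is one. Only this identification uses Theorem~\ref{old}.

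\section{Riemannian solvmanifolds and envelopes}

Lie algebras and modules are finite-dimensional. Lie algebras of groups are denoted by the matching fraktur letters, and $G^0$ is the identity component of $G$ in the Lie topology.

\subsection{Background from Lie theory}

Derivations of a solvable Lie algebra take values in its nilradical. We also use the following standard facts.

\begin{itemize}
\item[(F1)] Let $\s_1$ be an Iwasawa subalgebra of a real semisimple Lie algebra $\g_1$ without compact factors, or a Borel subalgebra of a complex one. In any $\g_1$-module, a vector killed by $\s_1$ is killed by $\g_1$. (Its orbit is compact, so all unipotent one-parameter groups fix it.) Applying this to spaces of linear maps and using Ado's theorem, one sees that a homomorphism defined on $\g_1$ is determined by its restriction to $\s_1$.

\item[(F2)] A fully reducible group $F$ of automorphisms of a real Lie algebra preserves some Levi factor \cite{Mos}. Every $F$-invariant semisimple subalgebra is carried into any given $F$-invariant Levi factor by $\exp(\ad W)$, for some $F$-fixed $W$ in the radical \cite{Taft}.

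\item[(F3)] In a completely solvable Lie algebra, the maximal $\ad$-diagonalizable abelian subalgebras are conjugate under inner automorphisms, and every fully reducible group of automorphisms preserves one of them \cite[Corollaries 4.2 and 5.1]{Mos}.

\item[(F4)] Let $\lf\ltimes\n$ be a parabolic subalgebra of a semisimple Lie algebra $\g$, with $\lf$ reductive and $\n$ the nilradical. For every $\g$-module $V$ and every $k>0$, we have $H^k(\n,V)^{\lf}=0$. Indeed, by Kostant's theorem \cite{Kos}, the highest weights occurring in degree $k$ are of the form $w(\lambda+\rho)-\rho$, with $\lambda$ dominant and $w$ of length $k$, and these are non-zero.

\item[(F5)] Let $G$ be a Lie group with finitely many components and $M$ a maximal compact subgroup. Every compact subgroup is conjugate into $M$, and there are $\Ad(M)$-invariant subspaces $V_i\subset\g$ such that each element of $G$ is uniquely $\exp(v_1)\cdots\exp(v_k)m$ with $v_i\in V_i$, $m\in M$ \cite[Chapter XV]{Hoch}. Consequently, if $T\subset M\cap\Phi M\Phi^{-1}$, then $\Phi\in Z_G(T)^0M$, because $T$ fixes the coordinates $v_i$ of $\Phi$.

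\item[(F6)] If $\s$ is completely solvable, $X\in\s$, and $D\neq0$ lies in the Lie algebra of a compact subgroup of $\Aut(\s)$, then $\ad X+D$ has a non-real eigenvalue. This follows from Lie's theorem for $\s\rtimes\R D$.
\end{itemize}

\subsection{Envelopes and isometry groups}\label{sub:env}

Let $S$ be simply-connected and completely solvable. Fix a subgroup $\Gamma$ of $Z(S)=\exp Z(\s)$; it will be trivial except in the proof of Theorem~\ref{exist}(i). Let $\Ac\subset\Aut(S)=\Aut(\s)$ be the real algebraic group of automorphisms fixing $\Gamma$ pointwise. For $g\in\Lc(S)$, let $G(g)$ be the centralizer of $\Gamma$ in $\Isom(S,g)$, and let $\Aut_\orth(S,g)$ be the group of automorphisms preserving $g$.

Let $\ef=\g_1\ltimes\s_2$ be an envelope of $\s$. By (F1), $Z(\ef)=Z(\s)$, and a homomorphism defined on $\ef$ is determined by its restriction to $\s$. So the algebraic group of automorphisms of $\ef$ preserving $\s$ is identified, by restriction, with a closed subgroup of $\Aut(\s)$. Moreover, every non-zero ideal of $\ef$ meets $\s$ non-trivially, since an ideal that meets $\s_2$ trivially is a semisimple ideal and lies in $\g_1$.

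A maximal compactly embedded subalgebra $\kf_1$ of $\g_1$ determines an Iwasawa decomposition $\g_1=\kf_1+\af_1+\n_1$ with $\af_1+\n_1=\s_1$. Let $\m_1$ be the centralizer of $\af_1$ in $\kf_1$, and let $M_1\subset\Ac$ be the compact group $\exp(\ad\m_1)$. As $\m_1$ acts faithfully on $\s_1$, we identify it with the Lie algebra of $M_1$.

\begin{defin}
A \emph{marked envelope} is a tuple $(\ef,\g_1,\kf_1,U)$, where $\ef,\g_1,\kf_1$ are as above and $U$ is a compact group with $M_1\subset U\subset\Ac$ whose elements extend to automorphisms of $\ef$ preserving $\g_1$ and $\kf_1$. To \emph{transport} it by $\Phi\in\Ac$ is to precompose the inclusion $\s\to\ef$ with $\Phi^{-1}$ and to replace $U$ by $\Phi U\Phi^{-1}$.
\end{defin}

Note that $U$ preserves $\af_1$. Every envelope can be marked, with $U=M_1$.

\begin{constr}\label{constr}
Take a marked envelope and a Lie algebra homomorphism $\mu:\kf_1\to Z(\s)$. Let $\widetilde E$ be the simply-connected group with Lie algebra $\ef$, and let $K_\mu$ be the connected subgroup with Lie algebra
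\[
\kf_\mu=\{X+\mu(X):X\in\kf_1\}.
\]
By the Levi and Iwasawa decompositions, multiplication $S\times K_\mu\to\widetilde E$ is a diffeomorphism. If $\mu$ is equivariant under a closed subgroup $U'\subset U$, then $\widetilde E\rtimes U'$ acts on $\widetilde E/K_\mu=S$. Here $S$ acts by left translations and $U'$ by the given automorphisms. The isotropy representation factors through the compact group $\exp(\ad\kf_1)U'$, so the action preserves a metric in $\Lc(S)$.
\end{constr}

This is the mechanism behind \cite[Lemma 3.12]{GJ}. The next proposition says that it accounts for all isometry groups.

\begin{prop}\label{structure}
Let $g\in\Lc(S)$ and $U=\Aut_\orth(S,g)\cap\Ac$. There are a marked envelope $(\ef,\g_1,\kf_1,U)$ and a $U$-equivariant homomorphism $\mu:\kf_1\to Z(\s)$ such that:
\begin{enumerate}
\item $\ef$ is a characteristic ideal of $\cisom(S,g)$, and its isotropy algebra at the identity is $\kf_\mu$;
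\item $G(g)=EU$, where $E$ is the connected subgroup with Lie algebra $\ef$.
\end{enumerate}
\end{prop}

We call $g$ \emph{untwisted} if these data can be chosen with $\mu=0$.

\begin{proof}
By the structure theory of Gordon and Wilson \cite{GW}, in the form given in \cite[Propositions 2.7 and 2.9]{GJ},
\[
\cisom(S,g)=(\g_1\oplus\cf')\ltimes\s_2,
\]
where $\ef=\g_1\ltimes\s_2$ is an envelope of $\s$, $\cf'$ lies in the isotropy algebra, and $Z(\cf')$ acts faithfully on $\s_2$. By (F6), $\s_2$ consists of the elements of the radical with real $\ad$-spectrum. Hence $\s_2$ is characteristic, and so is $\ef$.

Since Iwasawa subalgebras of $\ef/\s_2$ are conjugate, any isometry can be multiplied by an element of $E$ so as to normalize $S$ and fix the identity. It is then an automorphism. Thus $\Isom(S,g)=E\Aut_\orth(S,g)$, and (ii) follows because $E$ centralizes $\Gamma$.

Let $L$ be the full isotropy group. By (F2) we may take $\g_1$ to be $L$-invariant. The projection $\kf_1$ of $\lf\cap\ef$ to $\g_1$ is compactly embedded, and $\kf_1+\s_1=\g_1$. So $\kf_1$ is maximal compactly embedded, and by dimension $\lf\cap\ef$ is the graph of an $L$-equivariant linear map $\mu:\kf_1\to\s_2$.

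For $X\in\kf_1$, both $X$ and $X+\mu(X)$ normalize $\g_1$, so $[\mu(X),\g_1]\subset\g_1\cap\s_2=0$. Thus $\ad_\ef\mu(X)$ is a difference of commuting semisimple operators with imaginary spectra. Its spectrum is also real, so it vanishes. Hence $\mu$ takes values in $Z(\s)$, and it is a homomorphism because its graph is a subalgebra. Finally, for $X\in\m_1$, the isometries $\exp t(X+\mu(X))$ fix the identity and normalize $S$. They are the automorphisms $\exp(t\ad X)$, so $M_1\subset U$.
\end{proof}

\subsection{Reduction to completely solvable groups}\label{sub:red}

Let $R$, $T$ and $\bar R=R\rtimes T$ be as in the introduction. By Lie's theorem, the elements of $\bar\rf$ with real $\ad$-spectrum form an ideal $\s$. The identity component of the Zariski closure of $\Ad(R)$ is the semi-direct product of $T$ with a real triangular group. Hence $\bar\rf=\s\rtimes\tf$.

The connected subgroup $S$ acts transitively with discrete isotropy on the simply-connected manifold $\bar R/T$, hence simply transitively. We identify the manifolds $R=\bar R/T=S$. The $T$-invariant members of $\Lc(R)$ are then the same as the $T$-invariant members of $\Lc(S)$. In particular, $S$ is the unique completely solvable group that is isometric to $R$ for some left-invariant metrics \cite[Theorem 2.16]{GJ}.

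\begin{lemma}\label{center}~
\begin{enumerate}
\item $Z(R)$ is contained in $Z(S)$ and is fixed pointwise by $T$.
\item If $R$ is of real type, then $\rf$ contains the nilradical $\n$ of $\s$, and $Z(\bar\rf)=Z(\rf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Like $\Ad(R)$, the torus $T$ acts trivially on $Z(\rf)$. For $\gamma\in Z(R)$, the map $t\mapsto t(\gamma)\gamma^{-1}$ is therefore a homomorphism from $T$ to the vector group $Z(R)^0$, and so is trivial. Thus $\gamma$ is central in $\bar R$. Write $\gamma=xt$ with $x\in S$ and $t\in T$. Then $\Ad(t)=\Ad(x)^{-1}$ has positive eigenvalues, so $t=1$.

(ii) Write $X\in\n$ as $Y+D$ with $Y\in\rf$ and $D\in\tf$. By Lie's theorem, $\ad Y$ and $-D$ have the same eigenvalues. These are imaginary, hence zero, so $D=0$. Therefore $Z(\rf)\subset Z(\bar\rf)\subset\n\subset\rf$.
\end{proof}

The next result strengthens \cite[Proposition 3.16]{GJ} from identity components to full isometry groups. See \cite{Jab19} for the unimodular case and \cite{Gor} for a related enlargement of isometry groups.

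\begin{prop}\label{reduction}
For each $g\in\Lc(R)$ there are a $T$-invariant $g'\in\Lc(R)$ and an inner automorphism $\Psi$ of $R$ with $\Isom(R,g)\subset\Psi\Isom(R,g')\Psi^{-1}$.
\end{prop}

\begin{proof}
Among the isometry groups of left-invariant metrics that contain $\Isom(R,g)$, choose one, $G=\Isom(R,g'')$, of largest dimension. Let $L$ be its isotropy group at the identity. Since $R$ is contractible, $R=G^0/L^0$ and $L^0$ is a maximal compact subgroup of $G^0$.

Let $G^*$ be the real Zariski closure of $\Ad(G)$ in $\Aut(\g)$, and let $K\supset\Ad(L)$ be a maximal compact subgroup of $G^*$. We claim that $K^0=\Ad(L^0)$.

By Chevalley's theorem, $[\g^*,\g^*]\subset\ad\g$. So $[\kf,\kf]$ lifts to a compact semisimple subalgebra of $\g$, which is conjugate into $[\lf,\lf]$. Comparing dimensions gives $[\kf,\kf]=\ad[\lf,\lf]$. It remains to treat the connected center $C$ of $K^0$.

This torus acts trivially on $Z(\g)$, as $\Ad(G^0)$ does, and it commutes with $\ad\lf$. For $X\in\lf$, the map $c\mapsto cX-X$ is thus a homomorphism $C\to Z(\g)$, hence zero. So $C$ acts on the universal cover of $G^0$ and fixes the connected subgroup with Lie algebra $\lf$. It therefore acts on $R$, fixing the identity and normalizing $G^0$.

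A diffeomorphism with these last two properties is determined by the automorphism that it induces on $\g$. Hence the actions of $C$ and $L$ combine to an action of the compact group $C\Ad(L)$. An inner product on $\rf$ invariant under this group gives a metric invariant under both $G$ and $C$. By the choice of $G$, we get $C\subset\Ad(L^0)$, proving the claim.

The Zariski closure of $\Ad_G(R)$ contains a compact torus $T'$ whose restriction to $\rf$ is $T$. The group $\Ad(G^0)$ is normal in $(G^*)^0$ and contains $K^0$, so it contains $T'$. Now $\Ad(L^0)$ is maximal compact in $\Ad(G^0)$ and $G^0=RL^0$. Thus $\Ad(x)^{-1}T'\Ad(x)\subset\Ad(L^0)$ for some $x\in R$. The corresponding elements of $L^0$ normalize $R$, so they are automorphisms of $R$. Hence $g''$ is invariant under $\Ad_R(x)^{-1}T\Ad_R(x)$, as required.
\end{proof}

\section{Extensions of complex solvable Lie algebras}\label{sec:complex}

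In this section Lie algebras are complex. Fix a solvable Lie algebra $\bb$ and an abelian subalgebra $\h$ such that $\ad_\bb\h$ is diagonalizable and $\h\cap Z(\bb)=0$.

\begin{defin}
An \emph{extension} of $(\bb,\h)$ is a Lie algebra $\p$ that contains $\bb$ as a Borel (that is, maximal solvable) subalgebra and has a Levi factor with a Cartan subalgebra contained in $\h$. It is \emph{minimal} if $\dim\p/\bb=1$. A \emph{morphism} of extensions is a homomorphism equal to the identity on $\bb$.
\end{defin}

Morphisms are injective, because each non-zero ideal of $\p$ meets $\bb$ non-trivially. By (F1), there is at most one morphism from one extension to another.

\begin{thm}\label{complex}
There is an extension $\hat\p$ of $(\bb,\h)$ to which every extension admits a morphism.
\end{thm}

We need two lemmas. The first is a Lie algebra form of the extension theorem of Cline, Parshall and Scott \cite{CPS}.

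\begin{lemma}\label{glue}
Let $\p$ be a Lie algebra with Levi factor $\g$ and radical $\rf$. Let $E_i,H_i,F_i$ be Chevalley generators of $\g$, and let $\p_0$ be the Borel subalgebra generated by $\rf$ and all $E_i,H_i$. Let $\psi:\p_0\to\ff$ be a homomorphism.
\begin{enumerate}
\item If $\psi$ extends to each subalgebra $\p_0+\C F_i$, then these extensions are the restrictions of a homomorphism $\p\to\ff$.
\item Suppose $\rf=0$, and let $\alpha_i$ be the simple roots. If $f\in\ff$ satisfies $[\psi H_j,f]=-\alpha_i(H_j)f$ and $[\psi E_j,f]=\delta_{ij}\psi H_i$ for all $j$, then $F_i\mapsto f$ extends $\psi$ to $\p_0+\C F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The relations for $[H_i,H_j]$, $[H_i,E_j]$, $[H_i,F_j]$ and $[E_i,F_j]$ each take place in one of the given subalgebras, so the images of the generators satisfy them. The remaining Serre relations follow by $\slf_2$-theory, since $\ff$ is finite-dimensional. This defines $\psi$ on $\g$. The elements $X\in\g$ with $\psi[X,Y]=[\psi X,\psi Y]$ for all $Y\in\rf$ form a subalgebra containing the generators.

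(ii) Extend $\psi$ linearly. The elements $X\in\p_0$ with $\psi[X,Y]=[\psi X,\psi Y]$ for all $Y\in\p_0+\C F_i$ form a subalgebra containing all $E_j,H_j$.
\end{proof}

\begin{lemma}\label{triple}
Let $\p=\slf_2\ltimes\rf$ be a Levi decomposition, with standard triple $(e,h,f)$. If $e'\notin\rf$ and $[h,e']=2e'$, then there is an $\slf_2$-triple $(e',h,f')$ in $\p$.
\end{lemma}

\begin{proof}
After rescaling $e$ and $f$, the element $e'-e$ lies in $\rf$. It has weight $2$, so it lies in the nilpotent ideal $\uf=[\p,\rf]$. Suppose it lies in the term $\uf^k$ of the lower central series. By $\slf_2$-theory, $e'-e=[e,y]$ for some $y\in\uf^k$ of weight $0$. Then $\exp(\ad y)$ fixes $h$ and sends $e'$ into $e+\uf^{k+1}$. Repeating this gives an automorphism that fixes $h$ and sends $e'$ to $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
Let the $\p_i$ represent the isomorphism classes of minimal extensions. If there are none, take $\hat\p=\bb$. By Lemma~\ref{glue}(i), it suffices to find an extension that receives a morphism from each $\p_i$.

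Let $\rf_i\subset\bb$ be the radical of $\p_i$, and let $-\alpha_i$ be the character of $\bb$ on $\p_i/\bb$. Choose a triple $(e_i,h_i,f_i)$ spanning a Levi factor, with $h_i\in\h$ and $e_i\in\bb$. Then $\alpha_i(h_i)=2$ and $\ker\alpha_i=\C e_i+\rf_i$. By Lemma~\ref{triple}, we may take $e_i$ to be an $\h$-weight vector of weight $\alpha_i$. Then $\h\cap\ker\alpha_i$ commutes with $e_i$ and $h_i$, hence with $f_i$ by (F1). So $f_i$ has weight $-\alpha_i$.

\smallskip
\noindent\emph{Claim 1. There are finitely many $\p_i$, and $(\alpha_j(h_i))$ is the Cartan matrix of a semisimple Lie algebra.}

Let $B$ be the Killing form of $\bb$. The operators $\ad h_i$ commute and are diagonalizable with integer eigenvalues, and $\h\cap Z(\bb)=0$. So $B$ is positive definite on the real span of the $h_i$. For $x\in\ker\alpha_i$, the number $B(h_i,x)$ agrees with the value of the Killing form of $\p_i$, which is zero. Thus
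\begin{equation}\label{coroot}
\alpha_i(x)=\frac{2B(h_i,x)}{B(h_i,h_i)}\qquad(x\in\bb).
\end{equation}

Put $\n=[\bb,\bb]$, and note that $[\n,\n]\subset\rf_j$ for all $j$. Every non-trivial irreducible submodule of $\rf_i$ for the $i$-th triple lies in $\n$, and its vectors of positive weight lie in $[e_i,\n]\subset[\n,\n]$. Decomposing $\bb=\bb_{\leq0}+\bb_{>0}$ by the eigenvalues of $\ad h_i$, we obtain
\begin{equation}\label{positive}
\bb_{>0}\subset\C e_i+[\n,\n],\qquad
\rf_i=(\bb_{\leq0}\cap\ker\alpha_i)+(\bb_{>0}\cap[\n,\n]).
\end{equation}

Suppose $\alpha_j(h_i)>0$. By \eqref{positive}, $e_i$ and $e_j$ have proportional non-zero images modulo $[\n,\n]$, so $\alpha_i=\alpha_j$ on $\h$. By \eqref{coroot}, $h_i=h_j$ and $\alpha_i=\alpha_j$ on $\bb$. By \eqref{positive}, $\rf_i=\rf_j$. Lemma~\ref{triple} lets us take $e_i=e_j$, and then the two actions of $\slf_2$ on $\rf_i$ agree by (F1). So $\p_i$ and $\p_j$ are isomorphic extensions, and $i=j$.

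Hence the integers $\alpha_j(h_i)$ are non-positive for $i\neq j$, and so are the inner products $B(h_i,h_j)$. The $h_i$ also lie in an open half-space, since $\operatorname{trace}(\ad_\bb h_i)=2$. They are therefore linearly independent over $\R$. Now \eqref{coroot} shows that $(\alpha_j(h_i))$ is a generalized Cartan matrix with a positive definite symmetrization. This proves Claim 1.

\smallskip
Let $\g$ be the resulting semisimple Lie algebra, with Chevalley generators $E_i,H_i,F_i$ and Borel subalgebra $\bb_\g=\h_\g\ltimes\n_\g$. Let $\jf$ be the largest subspace of $\bb$ that is an ideal in every $\p_i$. It lies in every $\rf_i$.

\smallskip
\noindent\emph{Claim 2. There is an isomorphism $\theta:\bb_\g\to\bb/\jf$ with $H_i\mapsto h_i$ and $E_i\mapsto e_i$. It extends to isomorphisms $\theta_i:\bb_\g+\C F_i\to\p_i/\jf$.}

The $\alpha_i|_\h$ are linearly independent. Let $Q$ be the set of their non-negative integer combinations. Writing $\bb^\beta$ for the $\h$-weight spaces, put
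\[
V=\Big(\bb^0\cap\bigcap_i\ker\alpha_i\Big)+\sum_{\beta\notin Q}\bb^\beta .
\]
For each $i$ we have $V\subset\rf_i$, so $[f_i,V]\subset\bb$. Comparing weights gives $[f_i,V]\subset V$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal of $\bb$ generated by $V$ is an ideal of every $\p_i$. Hence $V\subset\jf$. So all weights of $\bb/\jf$ lie in $Q$, and its zero weight space is spanned by the $h_i$.

For $j\neq i$ we have $e_j\in\rf_i$, so $[f_i,e_j]$ lies in $\bb$. Its weight $\alpha_j-\alpha_i$ is not in $Q$, so it vanishes modulo $\jf$. By $\slf_2$-theory, $(\ad e_i)^{1-\alpha_j(h_i)}e_j\in\jf$. Serre's presentation of $\n_\g$ now gives the homomorphism $\theta$, and Lemma~\ref{glue}(ii) gives $\theta_i$. Since $\ker\theta=\ker\theta_i$ for all $i$, this kernel is a solvable ideal of $\g$, hence zero.

The cokernel of $\theta$ is also the cokernel of $\theta_i$, so it is a module for the $i$-th copy of $\slf_2$. Thus every $h_i$ has trace zero on it. Choose $h$ in the span of the $h_i$ with $\alpha_j(h)=1$ for all $j$. The weights of the cokernel lie in $Q\setminus\{0\}$, so all eigenvalues of $h$ on it are positive. The cokernel is therefore zero, proving Claim 2.

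\smallskip
\noindent\emph{Claim 3. The map $\theta$ lifts to a homomorphism $\sigma:\bb_\g\to\bb$ with $\sigma(H_i)=h_i$, and $\sigma$ extends to homomorphisms $\sigma_i:\bb_\g+\C F_i\to\p_i$.}

Let $\jf^{(k)}$ be the derived series of $\jf$. By Claim 2 and Lemma~\ref{glue}(i), the action of $\bb_\g$ on $\jf^{(k)}/\jf^{(k+1)}$ extends to $\g$. Suppose $\theta$ has been lifted to $\bb/\jf^{(k)}$ with $H_i\mapsto h_i$. Lift its restriction to $\n_\g$ to an $\h_\g$-equivariant linear map into $\bb/\jf^{(k+1)}$. The failure of this map to preserve brackets is an $\h_\g$-invariant $2$-cocycle of $\n_\g$ with values in $\jf^{(k)}/\jf^{(k+1)}$. By (F4), it can be removed by adding an invariant $1$-cochain. Induction gives $\sigma$.

Put $e_i'=\sigma(E_i)$ and complete it to a triple $(e_i',h_i,f_i')$ in $\p_i$ by Lemma~\ref{triple}. As before, $[h_j,f_i']=-\alpha_i(h_j)f_i'$. Let $j\neq i$ and $m=-\alpha_j(h_i)$. The vector $e_j'$ has $h_i$-weight $-m$ and is killed by $(\ad e_i')^{m+1}$. It therefore has no component in irreducible summands of highest weight greater than $m$, and so $[f_i',e_j']=0$. Lemma~\ref{glue}(ii) proves Claim 3.

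\smallskip
We now have $\bb=\bb_\g\ltimes\jf$ and $\p_i=(\bb_\g+\C F_i)\ltimes\jf$. By Lemma~\ref{glue}(i), these actions on $\jf$ extend to an action of $\g$ by derivations. The extension $\hat\p=\g\ltimes\jf$ contains every $\p_i$.
\end{proof}

\section{The maximal envelope}\label{sec:max}

We return to the setting of Subsection~\ref{sub:env} and fix a compact torus $T\subset\Ac$.

\subsection{Step 1: Putting envelopes in normal position}

A \emph{frame} of $\s$ is a vector space complement of $Z(\s)$ in a maximal $\ad$-diagonalizable abelian subalgebra. A frame meets the nilradical $\n$ trivially.

\begin{lemma}\label{frames}
All frames are conjugate under $\Ac$. If a compact group $U\subset\Ac$ preserves an $\ad$-diagonalizable abelian subalgebra $\af_1$ with $\af_1\cap Z(\s)=0$, then $U$ preserves a frame containing $\af_1$.
\end{lemma}

\begin{proof}
By (F3), it suffices to compare two complements of $Z(\s)$ in the same subalgebra. One is carried to the other by $\Id+\omega$, where $\omega:\s\to Z(\s)$ is linear and vanishes on $\n$. This map belongs to $\Ac$.

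For the second assertion, the fully reducible group $U\exp(\ad\af_1)$ preserves a maximal $\ad$-diagonalizable abelian subalgebra $\df$. We have $[\af_1,\df]\subset\df\cap\n=Z(\s)$. Since $\ad\af_1$ is diagonalizable, $[\af_1,\df]=0$, and so $\af_1\subset\df$ by maximality. Choose a $U$-invariant complement of $Z(\s)$ in $\df$ containing $\af_1$.
\end{proof}

Fix a $T$-invariant frame $\af$, and a maximal compact subgroup $M\supset T$ of the stabilizer of $\af$ in $\Ac$. By the lemma, $M$ is maximal compact in $\Ac$. Its Lie algebra $\m$ maps $\af$ into $\af\cap\n=0$.

\begin{prop}\label{normal}
Every marked envelope $(\ef,\g_1,\kf_1,U)$ can be transported by an element of $\Ac$ so that:
\begin{enumerate}
\item $\af_1\subset\af$ and $U\subset M$;
\item $\m=\m_1\oplus\cf$ is a direct sum of ideals, and the elements of $\cf$ extend to derivations of $\ef$ vanishing on $\g_1$.
\end{enumerate}
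\end{prop}

We then say that the marked envelope is in \emph{normal position}.

\begin{proof}
Lemma~\ref{frames} and the conjugacy of maximal compact subgroups give (i). In particular, $\m_1\subset\m$ and $\m$ kills $\af_1$. We obtain (ii) in four stages.

\smallskip
\noindent(a) \emph{Each $D\in\m$ preserves $\s_2$.} Choose $H\in\af_1$ on which all positive restricted roots are positive. Let $V$ be an irreducible $\g_1$-submodule of $\s_2$, and let $V'$ be the lowest eigenspace of $\ad H$ on $V$. The eigenvalue is non-positive, and $V'$ generates $V$ under $\n_1$. Now $D$ commutes with $\ad H$ and takes values in $\n\subset\n_1+\s_2$. Hence $D(V')\subset\s_2$. The Leibniz rule gives $D(V)\subset\s_2$.

\smallskip
\noindent(b) \emph{If $\cf$ is the kernel of the action of $\m$ on $\s/\s_2=\s_1$, then $\m=\m_1\oplus\cf$ as vector spaces.} First, $M_1$ acts irreducibly on each restricted root space of $\g_1$. To see this, let $\vartheta$ be the Cartan involution, and let $X\neq0$ and $Y$ lie in the same root space, with $Y\perp[\m_1+\af_1,X]$. Then $[X,\vartheta Y]$ lies in $\m_1+\af_1$ and is orthogonal to it, so it vanishes. By $\slf_2$-theory, $Y=0$.

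The image of $M^0$ in $\Aut(\s_1)$ is compact, fixes $\af_1$ pointwise, and contains $M_1$. It preserves each root space together with some inner product on it. By irreducibility, that inner product is a multiple of the standard one. So this image preserves the symmetric metric on $S_1$. Being connected, it lies in the adjoint group of $\g_1$. It fixes the base point and $\af_1$, so it equals $M_1$.

\smallskip
\noindent(c) \emph{Each $D\in\cf$ commutes with $\m_1$ and extends to a derivation of $\ef$.} Filter $\s_2$ by its nilradical $\n_2$ and the lower central series of $\n_2$. We have $D(\s)\subset\s_2\cap\n\subset\n_2$. So for $x\in\s_1$, the operator $[D,\ad x]=\ad(Dx)$ vanishes on the associated graded space. By (F1), $D$ commutes with $\g_1$ on that space. For $X\in\m_1$, the element $[D,\ad X]$ of $\cf$ is therefore nilpotent on $\s$. As $M$ is compact, it is zero.

Thus $D|_{\n_1}:\n_1\to\s_2$ is an $(\m_1+\af_1)$-invariant $1$-cocycle. By (F4), it equals $\ad W|_{\n_1}$ for some $W\in\s_2$ commuting with $\af_1$. The derivation $D-\ad W$ kills $\s_1$. Its restriction to $\s_2$ commutes with $\s_1$, hence with $\g_1$, so it extends to $\ef$ by zero on $\g_1$. Therefore $D$ extends.

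\smallskip
\noindent(d) By (b) and (c), $M^0$ acts on $\ef$. The group $UM^0\exp(\ad\af_1)$ is fully reducible, being the product of a compact group and a normal diagonalizable one. So it preserves a Levi factor. By (F2), this factor is $\exp(\ad W)\g_1$ for some $W\in\s_2$ fixed by $U\exp(\ad\af_1)$. Transport by the inner automorphism $\exp(\ad W)$ leaves $U$, $\af_1$ and $\m_1$ unchanged and makes $\g_1$ invariant under $M^0$. Now $\cf$ preserves $\g_1$ and kills $\s_1$, so it kills $\g_1$ by (F1).
\end{proof}

\subsection{Step 2: Construction of the maximal envelope}

\begin{thm}\label{maxenv}
There is a marked envelope $(\hat\ef,\hat\g_1,\hat\kf_1,M)$ with the following property. For every marked envelope $(\ef,\g_1,\kf_1,U)$ in normal position, the identity of $\s$ extends to an embedding $\iota:\ef\to\hat\ef$, equivariant under $U$ and $M^0$. Moreover, $\Ad(y)\iota(\kf_1)\subset\hat\kf_1$ for some $y\in S$ fixed by $U$.
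\end{thm}

\begin{proof}
Let $\q=\s\rtimes\m$, let $\tf_M$ be a Cartan subalgebra of $\m$, and put $\h=(\af+\tf_M)^\C$. This subalgebra is abelian and $\ad$-diagonalizable, and it acts faithfully on $\s^\C$ by (F6). Choose a Borel subalgebra $\bb$ of $\q^\C$ containing $\h$.

Let $\mathcal P$ be the class of complex Lie algebras $\p\supset\q^\C$ such that $\q^\C$ contains a Borel subalgebra of $\p$, and $\h$ contains a Cartan subalgebra of a Levi factor of $\p$. This class does not depend on $\bb$. Its members, which include $\q^\C$, are extensions of $(\bb,\h)$, because the Borel subalgebras of $\q^\C$ are conjugate.

By Theorem~\ref{complex} and the uniqueness of morphisms, there is $\hat\p\in\mathcal P$ that receives from each member of $\mathcal P$ a unique homomorphism extending the identity of $\q^\C$. By this universal property, each linear or conjugate-linear automorphism of $\q^\C$ preserving $\h$ extends uniquely to $\hat\p$. In particular, complex conjugation extends and defines a real form $\hat\g\supset\q$. The normalizer $N_M(\tf_M)$ acts on $\hat\g$ for the same reason, and $M^0$ acts by inner automorphisms. Since $M=M^0N_M(\tf_M)$ and extensions are unique, $M$ acts on $\hat\g$.

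Let $\hat\rf\subset\q$ be the radical of $\hat\g$. The parabolic subalgebra $\q/\hat\rf$ of $\hat\g/\hat\rf$ has compact Levi factor, so it is a minimal parabolic subalgebra $\m'+\af'+\n'$. Let $\hat\g_1$ be the sum of the non-compact simple ideals of a Levi factor of $\hat\g$, and let $\hat\s_1\subset\q$ be its Iwasawa subalgebra lying over $\af'+\n'$.

By (F6), $\s$ is the set of elements of $\q$ with real $\ad_\q$-spectrum. So $\s$ contains $\hat\s_1$ and $[\hat\g,\hat\rf]$. Its image in $\q/\hat\rf$ lies in $\af'+\n'$, since $\m'$ acts faithfully on $\q/\hat\rf$ with imaginary spectrum. Hence $\hat\s_2=\s\cap\hat\rf$ is an ideal of $\hat\g$, and $\s=\hat\s_1\ltimes\hat\s_2$. Thus $\hat\ef=\hat\g_1\ltimes\hat\s_2$ is an envelope of $\s$.

The algebra $\hat\g/\hat\s_2$ is reductive, and $\hat\ef/\hat\s_2$ is the sum of its non-compact simple ideals. So $\hat\ef$ is an $M$-invariant ideal, and $\hat\g/\hat\ef$ is a compact Lie algebra. By (F2) and Cartan's fixed point theorem, we may choose $\hat\g_1$ and then $\hat\kf_1$ to be $M$-invariant. Then $M\widehat M_1$ is a compact subgroup of $\Ac$, so $\widehat M_1\subset M$. This gives the marked envelope.

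Now let $(\ef,\g_1,\kf_1,U)$ be in normal position. The algebra
\[
\ef\rtimes\cf=(\g_1\oplus\cf)\ltimes\s_2
\]
contains $\q=(\m_1+\s_1)+\cf+\s_2$, which is the preimage of a parabolic subalgebra of $\g_1$. Its Levi factor $\g_1\oplus[\cf,\cf]$ has the Cartan subalgebra $\af_1+(\tf_M\cap\m_1)+(\tf_M\cap[\cf,\cf])$. So its complexification belongs to $\mathcal P$. By uniqueness, the resulting map to $\hat\p$ commutes with complex conjugation, with $U$ and with $M^0$. It sends $\g_1$ into $\hat\ef$, because $\hat\g/\hat\ef$ is compact. Its restriction to $\ef$ is $\iota$.

By (F2), some $U$-fixed $w\in\exp\hat\s_2$ satisfies $\Ad(w)\iota(\g_1)\subset\hat\g_1$. The subalgebra $\Ad(w)\iota(\kf_1)$ and $U$ generate a compact group of isometries of the symmetric space of $\hat\g_1$. This group fixes a point $x\cdot o$, where $o$ corresponds to $\hat\kf_1$ and $x\in\widehat S_1$. Since $U$ fixes $o$ and normalizes the simply-transitive group $\widehat S_1$, it fixes $x$. Take $y=x^{-1}w$.
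\end{proof}

\subsection{Step 3: Comparing isometry groups}

Apply Construction~\ref{constr} to $(\hat\ef,\hat\g_1,\hat\kf_1,M)$ with $\mu=0$ and $U'=M$. Denote the resulting group of diffeomorphisms of $S$ by $\hG=\widehat EM$. It contains $S\rtimes T$, centralizes $\Gamma$, and preserves a metric.

\begin{thm}\label{compare}
Let $g\in\Lc(S)$ and $U=\Aut_\orth(S,g)\cap\Ac$.
\begin{enumerate}
\item The Lie algebra of $G(g)$ embeds in that of $\hG$.
\item If $g$ is untwisted, there is $\Phi\in\Ac$ with $G(g)\subset\Phi\hG\Phi^{-1}$ and $U\subset\Phi M\Phi^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Moving $g$ by an element of $\Ac$, we may assume that the marked envelope of Proposition~\ref{structure} is in normal position.

(i) We have $\uf=\m_1\oplus(\uf\cap\cf)$. The Killing fields generated by $M_1$ lie in $\ef$, by the proof of Proposition~\ref{structure}. Those from $\uf\cap\cf$ meet $\ef$ trivially, since $\kf_\mu$ acts faithfully on $\ef/\s_2$. Thus
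\[
\Lie G(g)=\ef\rtimes(\uf\cap\cf)\subset\ef\rtimes\cf .
\]
The map $\iota$ and the inclusion $\cf\subset\m$ give a homomorphism $\ef\rtimes\cf\to\Lie\hG$. Its kernel meets $\s$ trivially, so it meets $\ef$ trivially and centralizes $\ef$. Let $X+D$ be in the kernel, with $X\in\ef$ and $D\in\cf$. Then $X$ centralizes $\g_1$, so $X\in\s_2$. By (F6), $D=0$, and then $X=0$.

(ii) The homomorphism $\Ad(y)\circ\iota$ sends the isotropy algebra $\kf_1$ into $\hat\kf_1$ and restricts to $\Ad(y)$ on $\s$. It induces an equivariant map between the two homogeneous spaces. When both are identified with $S$, this map is the inner automorphism $I_y$. Hence $I_yEI_y^{-1}\subset\widehat E$. Also $I_yUI_y^{-1}=U\subset M$, since $U$ fixes $y$. Take $\Phi=I_y^{-1}$.
\end{proof}

\section{Ricci solitons on completely solvable Lie groups}\label{sec:sol}

Here $\Gamma$ is trivial. We use the following known results; see \cite[Section 4]{GJ}, especially Proposition 4.3 and Lemma 4.5. The second goes back to \cite{Jab11}.
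\begin{itemize}
\item[(S1)] A non-flat left-invariant Ricci soliton on the completely solvable group $S$ satisfies $\Ric=c\Id+D$, with $c<0$ and $D$ a derivation of $\s$.
\item[(S2)] If $g\in\Lc(S)$ is a Ricci soliton, then $\Aut_\orth(S,g)$ is a maximal compact subgroup of $\Aut(S)$.
\item[(S3)] A left-invariant Ricci soliton on a simply-connected solvable group is isometric to one on the associated completely solvable group.
\end{itemize}

\begin{prop}\label{soliton}
If $g\in\Lc(S)$ is a Ricci soliton, then $\Isom(S,g)=\Phi\hG\Phi^{-1}$ for some $\Phi\in\Aut(S)$.
\end{prop}

\begin{proof}
We first show that $g$ is untwisted. This is related to the linearity of its isometry group \cite[Proposition 7.1]{Jab15}, but we argue directly. If $g$ is flat, then $S$ is abelian \cite{Mil} and $\g_1=0$. Otherwise, let $\varphi_t\in\Aut(S)$ have differential $\exp(tD)$, with $D$ as in (S1). Then
\[
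\varphi_t^*g=g\big(\exp(2t(\Ric-c\Id))\,\cdot\,,\cdot\big)
\]
is invariant under all isometries of $g$. So $\varphi_t$ normalizes $\Isom(S,g)$. It centralizes the isotropy group, because the isotropy representation is faithful and commutes with $\Ric$. Hence $D$ extends to a derivation $\widetilde D$ of $\ef$ that vanishes on $\kf_\mu$.

By Whitehead's lemma, $\widetilde D(\g_1)\subset[\g_1,\ef]$. This subspace meets $Z(\ef)$ trivially, by complete reducibility. For $X\in\kf_1$, the equation $D\mu(X)=-\widetilde DX$ therefore gives $D\mu(X)=0$. But Ricci curvature is non-negative in central directions \cite{Mil}, so $g(Dz,z)\geq-c\,g(z,z)$ for $z\in Z(\s)$. Thus $\mu=0$.

By Theorem~\ref{compare}(ii), we may now assume that $\Isom(S,g)\subset\hG$ and $\Aut_\orth(S,g)\subset M$. Since $\hG$ preserves a left-invariant metric, Theorem~\ref{old} shows that $\Isom(S,g)$ and $\hG$ have the same dimension. So $\Isom(S,g)$ contains $\widehat E$. It contains $M$ by (S2).
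\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{exist}}

\subsection{Proof of Theorem~\ref{main}}

Let $S$ and $T$ be associated with $R$ as in Subsection~\ref{sub:red}. Construct $\hG$ with $\Gamma$ trivial, and let $g_0$ be any $\hG$-invariant metric. Since $\hG\supset S\rtimes T\supset R$, we have $g_0\in\Lc(R)$.

\smallskip
(i) This follows from Proposition~\ref{reduction} and Theorem~\ref{compare}(i).

\smallskip
(ii) By Proposition~\ref{reduction}, it suffices to consider a $T$-invariant metric $g\in\Lc(S)$. Take its data from Proposition~\ref{structure}. The connected group $T\subset U$ acts trivially on $\kf_1/[\kf_1,\kf_1]$. By equivariance, $\mu$ takes values in $Z(\s)^T=Z(\bar\rf)$.

Suppose $\mu\neq0$. Then $Z(\bar\rf)\neq0$, and $\kf_1$ is not semisimple, so $\g_1$ has a Hermitian simple factor. The restricted root system of such a factor is of type $C_r$ or $BC_r$, and its longest roots have multiplicity one \cite[Chapter X]{Hel}. So there is a simple restricted root $\alpha$ for which $\alpha$ or $2\alpha$ has multiplicity one. The root spaces of the multiples of $\alpha$ generate a subalgebra $\g'\simeq\su(n,1)$. Then $\g'+\s$ is an envelope with Levi factor $\g'$; its radical is spanned by $\s_2$, $\ker\alpha\subset\af_1$ and the remaining positive root spaces. This makes $R$ exceptional, contrary to hypothesis.

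Thus $g$ is untwisted. Theorem~\ref{compare}(ii) gives $\Phi\in\Aut(S)$ with
\[
\Isom(R,g)\subset\Phi\hG\Phi^{-1}\subset\Phi\Isom(R,g_0)\Phi^{-1},\qquad T\subset M\cap\Phi M\Phi^{-1}.
\]
This proves the first assertion.

By (F5), and because $M\subset\hG$, we may take $\Phi$ in the identity component of the centralizer of $T$ in $\Aut(S)$. Then $\Phi$ extends to an automorphism of $S\rtimes T$ that is the identity on $T$. Since derivations map $\s$ into $\n$, it acts trivially on $\bar\rf/\n$. If $R$ is of real type, then $\n\subset\rf$ by Lemma~\ref{center}, so this automorphism preserves $R$. Hence the diffeomorphism $\Phi$ of $\bar R/T=R$ is an automorphism of $R$.

\smallskip
\emph{Solitons.} Let $g\in\Lc(R)$ be a Ricci soliton. By (S3) and Proposition~\ref{soliton}, $g$ is isometric to a $\hG$-invariant metric, which we take as $g_0$. So (i) and the first assertion of (ii) hold for $g$. If $g_0$ is maximally symmetric, then $\Isom(R,g)\subset\Phi\Isom(R,g_0)\Phi^{-1}$ for some $\Phi\in\Aut(R)$. These two groups have the same dimension and the same finite number of components. They are therefore equal, and $g$ is maximally symmetric as well.

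\smallskip
(iii) Suppose $R$ is exceptional. Mark an envelope with $\g_1\simeq\su(n,1)$ and put it in normal position. Then $T\subset M^0$ acts on $\ef$, and it acts on $\g_1$ through $M_1$. We may thus enlarge $U$ to $UM^0$. As $\kf_1\simeq\uf(n)$, there is a non-zero homomorphism $\mu:\kf_1\to Z(\bar\rf)$, and it is $T$-equivariant. Construction~\ref{constr} gives a metric $g\in\Lc(R)$ invariant under the action of $\widetilde E$ on $\widetilde E/K_\mu$.

For this action, the vector fields in $\kf_1$ have no common zero. Otherwise $\kf_\mu$ would be conjugate to $\kf_1$. But by Ado's theorem, $\ef$ has a faithful representation in which its nilradical acts nilpotently. There all conjugates of elements of $\kf_1$ are semisimple, whereas $X+\mu(X)$ has nilpotent part $\mu(X)$.

In contrast, any copy of $\su(n,1)$ in $\Lie\hG$ lies in $\hat\ef$, since the quotient by $\hat\ef$ is compact. It is conjugate into $\hat\g_1$, so its subalgebra $\uf(n)$ is conjugate into $\hat\kf_1$ and has a common zero. Hence no diffeomorphism conjugates $\Isom_0(R,g)$ into $\hG^0$.

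Now suppose $g_*\in\Lc(R)$ were almost maximally symmetric up to diffeomorphism. Then $\Isom_0(R,g_*)$ would contain a conjugate of $\hG^0$. By Proposition~\ref{reduction} and Theorem~\ref{compare}(i), it would equal that conjugate. It would also contain a conjugate of $\Isom_0(R,g)$, a contradiction. \qed

\smallskip
Corollary~\ref{cor} follows from Theorem~\ref{main} and Lemma~\ref{center}(ii).

\begin{example}\label{ex}
In any envelope, an element $H$ of the positive chamber of $\af_1$ has trace zero on $\s_2$, and positive trace on $\s_1$ if $\g_1\neq0$. So unimodular groups are never exceptional, and Theorem~\ref{main} contains the main results of \cite{Jab19}.

Next let $S$ be the product of $\R^k$, $k\geq1$, with the Iwasawa group of real hyperbolic space $\R H^m$. The non-zero eigenvalues of any $\ad_\s H$ are all equal. In an envelope with $\g_1\neq0$, the element $H$ must therefore kill $\s_2$. So $\g_1$ has just one positive restricted root, of multiplicity $m-1$. Hence $S$ is exceptional precisely when $m=2$. The product metric of $\R H^m\times\R^k$ is thus maximally symmetric on $S$ if and only if $m\geq3$.
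\end{example}

\subsection{Proof of Theorem~\ref{exist}(i)}

Write the group as $R/\Gamma$, with $R$ simply-connected and $\Gamma$ discrete and central. Then $\Lc(R/\Gamma)=\Lc(R)$, and $\cisom(R/\Gamma,g)$ is the Lie algebra of the centralizer of $\Gamma$ in $\Isom(R,g)$. By Lemma~\ref{center}(i), $\Gamma\subset Z(S)$ and $T\subset\Ac$. So we may construct $\hG$ for this $\Gamma$. Let $g_0$ be a $\hG$-invariant metric.

Given $g$, take $g'$ and $\Psi$ from Proposition~\ref{reduction}. The inner automorphism $\Psi$ commutes with translations by $\Gamma$. Theorem~\ref{compare}(i) therefore gives
\[
\cisom(R/\Gamma,g)\hookrightarrow\Lie G(g')\hookrightarrow\Lie\hG\subset\cisom(R/\Gamma,g_0),
\]
as required. \qed

\subsection{Proof of Theorem~\ref{exist}(ii)}

Write $P_{n_1,\dots,n_k}$ for the identity component of the block upper triangular subgroup of $\SL(6,\R)$ with the indicated block sizes. Let $S=P_{1,\dots,1}$, so that $H=P_{1,3,1,1}=S\cdot\SO(3)$.

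Since $\SU(2)$ acts simply transitively on the $3$-sphere, $\SO(4)=\SO(3)\cdot\SU(2)$ with trivial intersection. The block of size $3$ can be enlarged to size $4$ on either side. Hence $H$ acts simply transitively on both
\[
P_{4,2}/(\SU(2)\times\SO(2))\qquad\text{and}\qquad P_{1,4,1}/\SU(2).
\]
Every non-zero ideal of $\p_{4,2}$ or $\p_{1,4,1}$ contains the highest root vector of $\slf(6,\R)$, whose adjoint action is nilpotent and non-zero. So neither algebra has a non-zero compactly embedded ideal. In particular, each of them embeds in the isometry algebra of some left-invariant metric on $H$.

Metrics and Killing fields lift to the universal cover $\widetilde H$. It therefore suffices to show that no $\g=\cisom(\widetilde H,g)$, with $g\in\Lc(\widetilde H)$, contains copies of both $\p_{4,2}$ and $\p_{1,4,1}$. Suppose one does.

Let $G=\Isom_0(\widetilde H,g)$, and let $C\simeq\SU(2)$ be the maximal compact subgroup of $\widetilde H$ covering $\SO(3)$. Choose a maximal compact subgroup $K\supset C$ of $G$. It contains the isotropy group $L$ of some point. We have $G=\widetilde HL$, $\widetilde H\cap L=\{1\}$ and $K\cap\widetilde H=C$. Thus
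\[
\dim K/L=3,\qquad G/K=\widetilde H/C=S .
\]

Let $N\subset K$ be the kernel of the action of $G$ on $G/K$. The group $G/N$ contains $S$ and preserves a left-invariant metric on $S$. The symmetric metric on $S$ is Einstein, hence maximally symmetric \cite{GJ19}. So $\g/\n$ is identified with a subalgebra $\p$ of $\slf(6,\R)$ containing $\s$, that is, with a block upper triangular subalgebra. Under this identification $\kf/\n=\p\cap\so(6)$. The two given subalgebras of $\g$ meet $\n$ in compactly embedded ideals, so both embed in $\p$.

We claim that $\p$ has a block of size $m\geq5$. If not, then $\p$ is $\p_{4,2}$ or $\p_{2,4}$, because it contains $\slf(4,\R)\oplus\slf(2,\R)$. Every copy of $\slf(4,\R)$ in $\p$ is then conjugate to the diagonal block. The four-dimensional irreducible summands of $\p$ under such a copy are all isomorphic. But $\p_{1,4,1}$ contains both $\R^4$ and its dual, which are not isomorphic as $\slf(4,\R)$-modules. This proves the claim.

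It follows that $\kf=\kf'\oplus\n$, with $\kf'\simeq\so(m)$ a simple ideal of dimension at least $10$. Isometry groups of $3$-manifolds have dimension at most $6$. So $\kf'$ acts trivially on $K/L$, and $\kf'\subset\lf$.

On the other hand, the connected group $G$ acts on $\n$ through the compact group of inner automorphisms of $N^0$. Hence the subalgebra $\slf(3,\R)$ of $\h$ centralizes $\n$. It contains $\cf=\Lie C$, so $\cf\subset\kf'\oplus Z(\n)$. Therefore $\cf=[\cf,\cf]\subset\kf'\subset\lf$, which contradicts $\h\cap\lf=0$. \qed

\end{document}
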